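\documentclass[preprint,12pt]{elsarticle}
\usepackage[a4paper, total={7.0in, 9.8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\wt}{\operatorname{wt}}
\journal{}

\begin{document}

\begin{frontmatter}

\title{The additive lattices of the compatible lattice orders on the complex field $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and, independently, Bao and Zhang recently proved that $\C$ has a compatible lattice order. We determine the additive lattice-ordered groups of all such orders up to elementary equivalence: they are exactly the nonzero divisible abelian lattice-ordered groups that are generated by their elements incomparable with $0$. In particular, $\C$ can be ordered as a direct product of two chains, the least possible number, and with $0\prec1$, $0\vee i=t$ and $1\wedge t=0$ for any given transcendental $t$. The construction works for every field of characteristic zero and infinite transcendence degree. For $\aleph_1$-saturated groups of cardinality $2^{\aleph_0}$, the classification holds up to isomorphism if and only if the continuum hypothesis holds.
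\end{abstract}

\begin{keyword}
compatible lattice order; complex field; lex-simple lattice-ordered group; elementary embedding; associated graded algebra
\end{keyword}

\end{frontmatter}

\section{Introduction}

A \emph{compatible lattice order} on a field $K$ is a translation-invariant lattice order $\preceq$ whose nonnegative elements are closed under multiplication. Forgetting the multiplication leaves an abelian lattice-ordered group $(K,+,\preceq)$, which we call the \emph{additive lattice} of the order. It records how far the order is from being total. For $K=\C$ there is an evident restriction: if $x\neq0$, then $x$ and $ix$ cannot both be comparable with $0$, since $x^2$ and $-x^2$ would both be positive. We show that this observation and divisibility account for all first-order restrictions on the additive lattice.

Whether $\C$ has any compatible lattice order was asked by Birkhoff and Pierce in 1956~\cite{BP}, and Fuchs asked for a description of its directed orders~\cite[Problem~31]{Fuchs}. Non-total lattice orders on other fields were constructed by Conrad and Dauns~\cite{CD}, who paid particular attention to fields with only finitely many pairwise disjoint elements, and by Wilson~\cite{Wilson}, who found $2^{\cc}$ of them on $\R$. Here $\cc=2^{\aleph_0}$. Schwartz~\cite{Schwartz} studied the additive lattices of Archimedean lattice-ordered fields that are algebraic over a totally ordered subfield. Directed orders on $\C$ were obtained by Schwartz and Yang~\cite{SY}.

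The question of Birkhoff and Pierce was settled in 2026. For each real transcendental $t>1$, He~\cite{He} constructed a compatible lattice order on $\C$ with $0\prec1$, $0\vee i=t$ and $1\wedge t=0$, using a positive basis of a countable subfield and an ultrapower. Independently, Bao and Zhang~\cite{BZ} obtained $2^{\cc}$ distinct lattice cones by a transfinite recursion along a valuation. Bao~\cite{Bao} has since studied homological invariants of such cones. The constructions of~\cite{He} and~\cite{BZ} both absorb new elements by adjoining coordinate directions, so their orders have infinite families of pairwise disjoint positive elements.

Call an abelian lattice-ordered group \emph{lex-simple} if it is nonzero and is generated, as a group, by its elements incomparable with $0$. This excludes the proper lexicographic extensions studied by Conrad~\cite{Conrad}, among them the totally ordered groups. An element $a>0$ is \emph{basic} if the interval $[0,a]$ is a chain. Elementary equivalence and elementary embeddings refer to the language of ordered groups. Our main result is the following.

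\begin{theorem}\label{main}
For an abelian lattice-ordered group $G$ with $|G|\leq\cc$, the following are equivalent:

{\rm(1)} $G$ is divisible and lex-simple;

{\rm(2)} $G$ embeds elementarily in $(\C,+,\preceq)$ for some compatible lattice order $\preceq$;

{\rm(3)} $G$ is elementarily equivalent to $(\C,+,\preceq)$ for some compatible lattice order $\preceq$.

\noindent Suppose that these conditions hold, and let $t\in\C$ be transcendental. Then the order can be chosen with $0\vee i=t$. It can be chosen with $0\prec1$ if and only if $G$ has a basic element, and in that case one can have simultaneously
\begin{equation}\label{ident}
0\prec1,\qquad 0\vee i=t,\qquad 1\wedge t=0.
\end{equation}
In each case, $2^{\cc}$ orders satisfy {\rm(3)} and the stated identities and give pairwise non-isomorphic lattice-ordered fields.
\end{theorem}

The simplest case, $G=\Q^n$, already strengthens the theorem of~\cite{He} in an optimal way.

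\begin{corollary}\label{chains}
For every $n\geq2$ and every transcendental $t\in\C$, there is a compatible lattice order on $\C$ that satisfies \eqref{ident} and whose additive lattice is a direct product of $n$ nonzero totally ordered groups. For $n=1$ there is none.
\end{corollary}

For $n=2$ there are no three pairwise disjoint positive elements. At the other extreme, $G=C[0,1]$ gives an order in which no nontrivial interval is a chain. The construction does not use algebraic closedness, and we can identify the fields for which it succeeds.

\begin{theorem}\label{fields}
A field $K$ of characteristic zero has infinite transcendence degree over $\Q$ if and only if every divisible lex-simple $G$ with $|G|\leq|K|$ embeds elementarily in the additive lattice of some compatible lattice order on $K$.
\end{theorem}

It is natural to ask whether Theorem~\ref{main} holds up to isomorphism when $|G|=\cc$. It does not, and even for $\aleph_1$-saturated groups the answer is independent of ZFC. We do not classify all the isomorphism types that occur, but we prove the following.

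\begin{theorem}\label{iso}
{\rm(1)} Order $\R[X]$ by the sign of the leading coefficient. For every $n\geq2$, the product $\R[X]^n$ is isomorphic to the additive lattice of a compatible lattice order on $\C$. The lex-simple group $\Q\times\R$ is not.

{\rm(2)} The continuum hypothesis holds if and only if every $\aleph_1$-saturated divisible lex-simple group of cardinality $\cc$ is isomorphic to the additive lattice of a compatible lattice order on $\C$.
\end{theorem}

From~\cite{He} and~\cite{BZ} we take the idea of controlling products of positive elements by a degree and a positive leading coefficient. In those papers the degree is a valuation of the field, and the lattice is built to fit it. Here the lattice is given, so we put the degree on the lattice. After replacing $G$ by an elementarily equivalent group, we filter it so that every positive element has a positive leading coefficient, and every degree contains a leading term that forces positivity. The associated graded space then carries a very degenerate multiplication, in which every product is a multiple of such a term. Lex-simplicity provides, in every degree, a nonzero element that annihilates this algebra.

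We then identify the lattice with the field by a back-and-forth argument. The only invariant is that the top-degree part of each polynomial relation in the field must hold in the graded algebra. A new lattice element is sent to a transcendental. A new field element is matched either with a leading term that is already forced or with an annihilating element of suitable degree. No valuation of the field is needed. The resulting orders are non-Archimedean.

Section~2 fixes notation, and Section~3 proves the necessary conditions. Section~4 constructs the degree function, and Section~5 contains the two extension steps. The orders are built in Section~6 and specialized to $\C$ in Section~7. Section~8 proves Theorem~\ref{iso}.

\section{Preliminaries}

Linear algebra is over $\Q$ unless another field is named. For lattice-ordered groups we refer to~\cite{BKW}, and for model theory to~\cite{Hodges,Marker}.

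\subsection{Vector lattices and lex-simplicity}

A \emph{vector lattice} will mean a divisible abelian lattice-ordered group. It is a $\Q$-vector space on which the positive rationals act by lattice automorphisms. We write $x^+=x\vee0$, $x^-=(-x)^+$ and $|x|=x^++x^-$, and $x\parallel0$ if $x$ is incomparable with $0$. Elements $u,v\geq0$ are \emph{disjoint} if $u\wedge v=0$. For $u,v,w\geq0$ one has $u\wedge(v+w)\leq (u\wedge v)+(u\wedge w)$. For $u>0$ in a vector lattice $G$, define the subspaces
\[
G(u)=\{x:|x|\leq nu\text{ for some }n\in\mathbb N\},\qquad u^\perp=\{x:|x|\wedge u=0\}.
\]
They intersect in $\{0\}$. If $a$ is basic, then $G(a)$ is totally ordered. Moreover, for every $x$ one of $x^+,x^-$ lies in $a^\perp$, because $x^+\wedge a$ and $x^-\wedge a$ are disjoint and comparable.

\begin{lemma}\label{lex}
A vector lattice $G$ is lex-simple if and only if for every $u\in G$ there is $x\parallel0$ with $x\not\leq u$. In particular, lex-simplicity of vector lattices is a first-order property.
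\end{lemma}

\begin{proof}
We may assume $G\neq0$. The set $I=\{x:x\parallel0\}$ is stable under $\Q^\times$, so the group $H$ it generates is a subspace. Suppose $H\neq G$, and take $u>0$ outside $H$. For $x\in I$, the element $u-x$ is outside $H$, hence comparable with $0$. Since $x\geq u$ is impossible, $x\leq u$. Conversely, suppose $I$ has an upper bound $u$, which we may take positive. Every nonzero element of $H$ is an average of elements of $I$, so $u$ bounds $H$, and $2u\notin H$.
\end{proof}

By the lemma, a product of two nonzero vector lattices is lex-simple. So is every Archimedean vector lattice that is not a chain.

\subsection{Infinitesimals and representation by functions}

For $u>0$, write $x\ll u$ if $n|x|\leq u$ for all $n\in\mathbb N$. We use the Yosida representation in the following form. There is a linear lattice homomorphism $\pi_u$ from $G(u)$ to the bounded real functions on a nonempty set, such that
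\[
\pi_u(u)=1,\qquad \ker\pi_u=\{x:x\ll u\}.
\]
The set consists of all linear lattice homomorphisms $G(u)\to\R$ sending $u$ to $1$. To identify the kernel, suppose $n|x|\not\leq u$. Then $n|x|>u$ in some totally ordered quotient of $G(u)$, and the standard part relative to $u$ in that quotient does not vanish at $x$. For rational $\varepsilon>0$ we have
\begin{equation}\label{dom}
\pi_u(x)\geq2\varepsilon\quad\Longrightarrow\quad x\geq\varepsilon u,
\end{equation}
since the hypothesis gives $(x-2\varepsilon u)^-\ll u$.

\subsection{Saturated models and algebraically closed fields}

All languages are countable. Every structure has a $\kappa^+$-saturated elementary extension, and a $\kappa^+$-saturated structure contains an elementary copy of every elementarily equivalent structure of cardinality at most $\kappa$. If $A$ is infinite and $|A|\leq\cc$, its ultrapower by a nonprincipal ultrafilter on $\mathbb N$ is $\aleph_1$-saturated and has cardinality $\cc$. Elementarily equivalent $\aleph_1$-saturated structures of cardinality $\aleph_1$ are isomorphic. Finite disjoint unions and finite products preserve elementary embeddings and $\aleph_1$-saturation. Every embedding between nonzero divisible totally ordered abelian groups is elementary.

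Shelah's theorem~\cite{Shelah} says that a countable complete unstable theory has $2^\lambda$ non-isomorphic models in each uncountable cardinality $\lambda$. A theory that defines a partial order with an infinite chain is unstable. Finally, by Steinitz's theorem, every algebraically closed field of characteristic zero and cardinality $\cc$ is isomorphic to $\C$, and the isomorphism can be chosen to extend a given isomorphism between countable subfields.

\section{Restrictions on the additive lattice of a field}

In this section $\preceq$ is a compatible lattice order on a field $K$ of characteristic zero, and $P=\{x:x\succeq0\}$. We use the familiar division closure
\[
P^*=\{x\in K:xp\in P\text{ for some }p\succ0\}.
\]
If $xp,yq\in P$ with $p,q\succ0$, then $(x+y)pq$ and $xypq$ lie in $P$. If moreover $y=-x$, then $\pm xpq\in P$, so $x=0$. Hence $P^*$ is the cone of a compatible partial order $\leq^*$, which extends $\preceq$ and the usual order of $\Q$. Factors $p\succ0$ can be cancelled from inequalities for $\leq^*$.

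\begin{proposition}\label{nec}
{\rm(1)} If $K$ has no non-Archimedean total field order, then $(K,+,\preceq)$ is totally ordered or lex-simple.

{\rm(2)} If $0\prec1$, then $1$ is basic.
\end{proposition}

\begin{proof}
(1) Suppose the subspace $H$ generated by the elements incomparable with $0$ is proper. Given $x\neq0$, choose $y$ outside the two proper subspaces $H$ and $x^{-1}H$. Then $y$ and $xy$ are comparable with $0$, so $x\in P^*$ or $-x\in P^*$. Thus $\leq^*$ is a total field order. If there were an element $x\parallel0$, Lemma~\ref{lex} would give $u\succeq0$ with $nx\preceq u$ for all $n$. Then $0\prec nx^+\preceq u$ for all $n\geq1$, and $\leq^*$ would be non-Archimedean. Hence $\preceq$ is total.

(2) For $x,y\in[0,1]$, the elements $p=(x-y)^+$ and $q=(x-y)^-$ lie in $[0,1]$. So $0\preceq pq\preceq p\wedge q=0$, and $p=0$ or $q=0$.
\end{proof}

\begin{proposition}\label{trdeg}
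Let $r_1,r_2,\ldots$ be algebraically independent positive reals, and let $A\subseteq\R$ be the span of $1,r_1,r_2,\ldots$. If the ordered group $A$ embeds in $(K,+,\preceq)$, then $K$ has infinite transcendence degree.
\end{proposition}

\begin{proof}
Let $\theta$ be the embedding and $y_j=\theta(r_j)/\theta(1)$. For rationals $0<q_j<r_j<q_j'$ we have $q_j\leq^*y_j\leq^*q_j'$. Let $f$ be a nonzero rational polynomial, with its sign chosen so that $f(r)>0$. Write $f=f_1-f_2$, where $f_1,f_2$ have nonnegative coefficients. Then $f(y)\geq^*f_1(q)-f_2(q')$, and the right side is a positive rational when $q,q'$ are close to $r$. Hence $f(y)\neq0$.
\end{proof}

\section{A degree function on a lex-simple vector lattice}

A \emph{frame} consists of a vector lattice $M$, a divisible totally ordered abelian group $\Gamma$ with a distinguished element $1>0$, a totally ordered field $k$, and the following data. There is a degree map $\delta:M\setminus\{0\}\to\Gamma_{>1}$. We put $\delta(0)=-\infty$ and
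\[
M_{\leq\gamma}=\{x:\delta(x)\leq\gamma\},\qquad M_{<\gamma}=\{x:\delta(x)<\gamma\}.
\]
For each $\gamma>1$ there are a linear map $\ell_\gamma:M_{\leq\gamma}\to k$ and a subspace $D_\gamma$. We require:

\smallskip
(F1) $\delta(qx)=\delta(x)$ for $q\in\Q^\times$, $\delta(x+y)\leq\max\{\delta(x),\delta(y)\}$, and $\delta(x^+)\leq\delta(x)$;

(F2) $\ell_\gamma$ vanishes on $M_{<\gamma}$, and $\ell_\gamma(x)>0$ whenever $x>0$ and $\delta(x)=\gamma$;

(F3) $M_{<\gamma}\subseteq D_\gamma\subsetneq M_{\leq\gamma}$, and $\ell_\gamma$ induces a bijection $D_\gamma/M_{<\gamma}\to k$;

(F4) if $x\in D_\gamma$ and $\ell_\gamma(x)>0$, then $x>0$.
\smallskip

\noindent Regard $\delta$, $\ell$ and $D$ as relations among the three sorts $M,\Gamma,k$. The requirements are then first-order, so an elementary extension of a frame is a frame.

We shall show that every lex-simple vector lattice $G$ is elementarily equivalent to the lattice of a frame. Fix an $\aleph_1$-saturated elementary extension $\widehat G$ of $G$. The next two lemmas take place in $\widehat G$.

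Call $u>0$ \emph{split} if the image of $\pi_u$ contains a nonconstant function. Subtracting a rational multiple of $u$, we then find $x\in\widehat G(u)$ such that $\pi_u(x)$ takes both signs. In particular, $x\parallel0$ and $x\not\ll u$.

\begin{lemma}\label{disj}
Suppose $u>0$ is not split, $x\parallel0$, and $x\not\ll u$. Then there is $c$ with $0<c\leq|x|$ and $c\wedge u=0$.
\end{lemma}

\begin{proof}
Replacing $x$ by $-x$ if necessary, assume $x^+\not\ll u$. Put $b=x^+\wedge u$. The function $\pi_u(b)$ is a constant $r\geq0$. If $r=0$, then $b\ll u$, so $c=x^+-b$ is nonzero, and it is disjoint from $u-b\geq u/2$. If $r>0$, then \eqref{dom} gives $x^+\geq\varepsilon u$ for some $\varepsilon>0$, and $c=x^-$ works.
\end{proof}

A \emph{scale} is a set of split elements totally ordered by $\ll$. An element $x$ \emph{has level} $e$ if $x\in\widehat G(e)$ and $x\not\ll e$. It has at most one level in a given scale.

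\begin{lemma}\label{insert}
If $E$ is a countable scale and $p>0$, then $p$ has a level in some countable scale containing $E$.
\end{lemma}

\begin{proof}
Suppose $p$ has no level in $E$. Then $E$ is the disjoint union of
\[
E_0=\{e\in E:p\notin\widehat G(e)\},\qquad E_1=\{e\in E:p\ll e\},
\]
and $e_0\ll e_1$ for $e_0\in E_0$, $e_1\in E_1$. By saturation there is $u$ with
\begin{equation}\label{cut}
p\leq u,\qquad 2p\not\leq u,\qquad e_0\ll u\ \ (e_0\in E_0),\qquad u\ll e_1\ \ (e_1\in E_1).
\end{equation}
Indeed, finitely many of the inequalities expressing \eqref{cut} are satisfied by $p+ne_0$, where $n$ is large and $e_0$ is the largest element of $E_0$ involved, or by $p$ if none is involved. If $u$ is split, take $E\cup\{u\}$.

Otherwise, we claim that there is $c>0$ with $c\wedge u=0$ and $c\ll e_1$ for all $e_1\in E_1$. Consider finitely many of these conditions. If $e_1$ is the least element of $E_1$ involved, choose $x\in\widehat G(e_1)$ with $x\parallel0$ and $x\not\ll e_1$. If none is involved, choose $x\parallel0$ with $x\not\leq u$, by Lemma~\ref{lex}. In both cases $x\not\ll u$, and a small rational multiple of the element given by Lemma~\ref{disj} satisfies the chosen conditions. Saturation proves the claim.

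Put $e=u+c$. Since $u\wedge c=0$, neither $2u\leq e$ nor $2c\leq e$. Thus $\pi_e(u)$ and $\pi_e(c)$ are nonzero and disjoint, and $e$ is split. Since $p\wedge c=0$, the inequality $2p\leq e$ would imply $2p\leq u$. So $e$ also satisfies \eqref{cut}, and we take $E\cup\{e\}$.
\end{proof}

A functional on a space of real functions is \emph{strictly positive} if it is positive on every nonzero nonnegative function.

\begin{lemma}\label{func}
Let $f_0=1,f_1,f_2,\ldots$ be a finite or infinite sequence of $\R$-linearly independent bounded functions. Their real span has a strictly positive $\R$-linear functional $\lambda$ with $\lambda(1)=1$ and $\lambda(f_j)\in\Q$ for all $j$.
\end{lemma}

\begin{proof}
Suppose $\lambda$ has been defined on the real span $L$ of $f_0,\ldots,f_{n-1}$, and put $f=f_n$. Let
\[
\alpha=\sup\{\lambda(g):g\in L,\ g\leq f\},\qquad \beta=\inf\{\lambda(h):h\in L,\ h\geq f\}.
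\]
In the supremum we may assume $\lambda(g)\geq-\|f\|_\infty$. Then $\|f\|_\infty-g$ lies in the set $\{v\in L:v\geq0,\ \lambda(v)\leq2\|f\|_\infty\}$, which is compact by strict positivity. So the supremum is attained at some $g$, and likewise the infimum at some $h$. As $f\notin L$, we have $g\neq h$, whence $\alpha<\beta$. Any rational value $\lambda(f)\in(\alpha,\beta)$ gives a strictly positive extension to $L+\R f$.
\end{proof}

\begin{theorem}\label{frame}
Let $G$ be a lex-simple vector lattice and $0\neq a\in G$. Some elementary substructure $M$ of $\widehat G$ containing $a$ is the vector lattice of a frame in which $\delta(a)=2$.
\end{theorem}

\begin{proof}
We first find a countable elementary substructure $M\ni a$, a scale $E\subseteq M$ and a countable field $k\subseteq\R$ with the following properties, where $A_e=\pi_e(M\cap\widehat G(e))$ for $e\in E$:

(a) every nonzero element of $M$ has a level in $E$, and $E$ is dense without endpoints;

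(b) each $A_e$ contains a nonconstant function and all constants from $k$;

(c) if a member of $A_e$ is a real linear combination of $\R$-linearly independent members of $A_e$, then the coefficients lie in $k$.

Countable approximations to $M,E,k$ give rise to countably many instances of these requirements, and each can be met by a countable enlargement. A level for $x$ is supplied by Lemma~\ref{insert} applied to $|x|$. Given $e\ll e'$, saturation gives $p>0$ with $e\ll p\ll e'$, and a level of $p$ lies strictly between $e$ and $e'$. Endpoints are removed in the same way. For $r\in\R$, saturation gives $x$ with $qe\leq x\leq q'e$ for all rationals $q<r<q'$, and then $\pi_e(x)=r$. Nonconstant functions exist because $e$ is split, and (c) is met by enlarging $k$. Alternate these enlargements with the L\"owenheim--Skolem theorem, and take the union after $\omega$ steps.

By Cantor's theorem on dense orders, we can index $E$ increasingly as $\{e_\gamma:\gamma\in\Q_{>1}\}$, with $e_2$ the level of $a$. Put $\Gamma=\Q$, and let $\delta(x)=\gamma$ if $x$ has level $e_\gamma$. Then
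\[
M_{\leq\gamma}=M\cap\widehat G(e_\gamma),\qquad M_{<\gamma}=\{x\in M:x\ll e_\gamma\},
\]
and (F1) follows. For $e=e_\gamma$, choose from $A_e$ a basis of its real span that begins with $1$, and let $\lambda$ be given by Lemma~\ref{func}. By (c), $\ell_\gamma=\lambda\circ\pi_e$ maps $M_{\leq\gamma}$ into $k$. Strict positivity gives (F2). Let $D_\gamma$ consist of the $x\in M_{\leq\gamma}$ for which $\pi_e(x)$ is constant. By (b) and (c) the constants that occur are exactly the elements of $k$, and $D_\gamma\neq M_{\leq\gamma}$. This is (F3). Finally, (F4) follows from \eqref{dom}.
\end{proof}

\section{Extension of admissible linear maps}

Fix a field $K$ of characteristic zero, put $\kappa=|K|$, and fix a $\kappa^+$-saturated frame $(M,\Gamma,k)$. Let
\[
W=\bigoplus_{\gamma>1}W_\gamma,\qquad W_\gamma=M_{\leq\gamma}/M_{<\gamma}.
\]
The \emph{symbol} $\sigma x$ of $x\neq0$ is its class in $W_{\delta(x)}$. The maps $\ell_\gamma$ induce a linear map $\ell:W\to k$. For $r\in k$, let $r\tau^\gamma$ denote the unique element of $D_\gamma/M_{<\gamma}$ on which $\ell$ takes the value $r$. The rule
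\begin{equation}\label{prod}
ww'=\ell(w)\ell(w')\,\tau^{\gamma+\gamma'}\qquad(w\in W_\gamma,\ w'\in W_{\gamma'})
\end{equation}
makes $W$ a commutative associative $\Q$-algebra without identity, and $\ell$ a homomorphism. A homogeneous $w$ is \emph{null} if $\ell(w)=0$. Null elements annihilate $W$. By (F3), every $W_\gamma$ contains a nonzero null element.

Fix also $Z=\{0\}$ or $Z=\Q$; the second choice will produce orders with $0\prec1$. A \emph{$Z$-polynomial} is a polynomial over $\Q$ whose constant term lies in $Z$. When the variables have positive weights in $\Gamma$, we write $\wt f$ for the largest weight of a monomial of $f$, with $\wt0=-\infty$, and $f_\gamma$ for the component of weight $\gamma$. The monomials of weight $\wt f$ are the \emph{top monomials}. Suppose $Y_j$ has weight $\beta_j$, and $f(Y_1,\ldots,Y_m)$ and $h_1,\ldots,h_m$ are $Z$-polynomials with $\wt f\leq\gamma$ and $\wt h_j\leq\beta_j$. Then $f(h_1,\ldots,h_m)$ is a $Z$-polynomial of weight at most $\gamma$, and
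\begin{equation}\label{subst}
f(h_1,\ldots,h_m)_\gamma=f_\gamma\bigl((h_1)_{\beta_1},\ldots,(h_m)_{\beta_m}\bigr).
\end{equation}

Let $v=(v_1,\ldots,v_n)$ be a tuple of nonzero elements of $M$, let $y\in K^n$, and give $X_j$ the weight $\delta(v_j)$. The pair $(v;y)$ is \emph{admissible} if, for all $Z$-polynomials $f$ and all $\gamma>0$,
\begin{equation}\label{adm}
f(y)=0\ \text{ and }\ \wt f\leq\gamma\quad\Longrightarrow\quad f_\gamma(\sigma v)=0\ \text{ in }W.
\end{equation}
Only the case $f\neq0$, $\gamma=\wt f$ needs checking. A linear map $\varphi$ from a subspace $V\subseteq M$ to $K$ is \emph{admissible} if $(v;\varphi(v))$ is admissible for all tuples $v$ of nonzero elements of $V$. This can be tested on finite-dimensional subspaces, so it passes to unions of chains. Taking $f=X_1-c$ with $c\in Z$ shows that an admissible map is injective and that $\varphi(V)\cap Z=\{0\}$.

As in the theory of valued vector spaces, call a tuple \emph{separated} if its symbols are linearly independent.

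\begin{lemma}\label{sep}
Let $v$ be a separated basis of a finite-dimensional subspace $V\subseteq M$.

{\rm(1)} If $g\notin V$, then $(v,g')$ is separated for some $g'\in g+V$. Hence every finite-dimensional subspace has a separated basis.

{\rm(2)} A linear map $\varphi:V\to K$ is admissible as soon as $(v;\varphi(v))$ is admissible.
\end{lemma}

\begin{proof}
(1) Elements of distinct degrees are linearly independent, so $\delta$ takes finitely many values on $g+V$. Choose $g'\in g+V$ of least degree. If $\sigma g'$ were a combination of the $\sigma v_j$, subtracting the corresponding combination of the $v_j$ would lower the degree.

(2) A nonzero $x\in V$ equals $L(v)$ for a linear form $L$. Since $v$ is separated, $\delta(x)=\wt L$ and $\sigma x=L_{\delta(x)}(\sigma v)$. Now apply \eqref{subst}, with the linear forms representing the members of a given tuple as the $h_j$.
\end{proof}

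The first extension step enlarges the domain by a prescribed element.

\begin{proposition}\label{back}
Let $\varphi:V\to K$ be admissible, let $g\in M\setminus V$, and let $x\in K$ be transcendental over $\Q(\varphi(V))$. Then the linear extension of $\varphi$ with $g\mapsto x$ is admissible.
\end{proposition}

\begin{proof}
We may assume that $V$ has a finite separated basis $v$. Replacing $g$ by an element of $g+V$, and $x$ accordingly, we may also assume that $(v,g)$ is separated. Put $y=\varphi(v)$ and $\beta=\delta(g)$. Let $f=\sum_m f^{(m)}(X)Y^m$ be a $Z$-polynomial of weight at most $\gamma$ with $f(y,x)=0$. By transcendence, $f^{(m)}(y)=0$ for every $m$. We have
\[
f_\gamma=f^{(0)}_\gamma+\sum_{m\geq1}f^{(m)}_{\gamma-m\beta}Y^m.
\]
The first term vanishes at $\sigma v$, since $f^{(0)}$ is a $Z$-polynomial.

Suppose $m\geq1$ and $h=f^{(m)}_{\gamma-m\beta}\neq0$. Then $h$ is the top component of $f^{(m)}$. It has positive weight, because $f^{(m)}$ vanishes at $y$ and so is not constant. We claim that $h(\sigma v)$ is null. This is clear if every $\sigma v_j$ is null. If $\ell(\sigma v_j)\neq0$, apply \eqref{adm} to the $Z$-polynomial $X_jf^{(m)}$ to get $\sigma v_j\cdot h(\sigma v)=0$, and then apply $\ell$. The claim gives $h(\sigma v)(\sigma g)^m=0$. Thus $f_\gamma(\sigma v,\sigma g)=0$, and Lemma~\ref{sep} finishes the proof.
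\end{proof}

The second step enlarges the image by a prescribed element, which may satisfy arbitrary algebraic relations.

\begin{proposition}\label{forth}
Let $\varphi:V\to K$ be admissible and $x\in K\setminus(\varphi(V)+Z)$. There is $g\in M\setminus V$ such that the linear extension of $\varphi$ with $g\mapsto x$ is admissible.
\end{proposition}

\begin{proof}
Assume first that $V$ has a finite separated basis $v$, and put $y=\varphi(v)$. By Lemma~\ref{sep}, it suffices to find $g'\in M$ and $x'\in x+\varphi(V)$ such that $(v,g')$ is separated and $(v,g';y,x')$ is admissible. Let $Y$ be the variable attached to $g'$, and let $\Delta\subseteq\Gamma$ be the span of $1$ and the $\delta(v_j)$. We use the following observation twice.

\smallskip
$(*)$ If $\sigma g'$ is null and all top monomials of $f$ contain $Y$, then the top component of $f$ vanishes at $(\sigma v,\sigma g')$, unless $f=cY+f^{(0)}(X)$ with $c\in\Q^\times$ and $\wt f^{(0)}<\delta(g')$.
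\smallskip

\noindent Indeed, every monomial containing $Y$, other than $Y$ itself, evaluates to zero and has greater weight than $Y$.

\emph{Case 1: $x$ is not the value at $y$ of a $Z$-polynomial.} By saturation there is $\beta\in\Gamma$ greater than every element of $\Delta$. Take $x'=x$, and let $g'$ have degree $\beta$ and null symbol. Then $(v,g')$ is separated. Let $f$ be a nonzero $Z$-polynomial with $f(y,x)=0$. If $Y$ does not occur in $f$, then \eqref{adm} holds by hypothesis. Otherwise every top monomial contains $Y$, and $(*)$ applies. Its exception would give $x=-f^{(0)}(y)/c$, which is excluded.

In the remaining cases, choose a $Z$-polynomial $h$ of least weight $\mu$ such that
\[
x':=h(y)\in x+\varphi(V).
\]
This is possible because a monoid generated by finitely many positive elements of $\Gamma$ is well ordered, by Dickson's lemma. Since $x\notin\varphi(V)+Z$, the polynomial $h$ is not constant, so $\mu>1$. Put $w=h_\mu(\sigma v)\in W_\mu$. If $w$ lies in the span of the $\sigma v_j$, subtract from $h$ a homogeneous linear form of weight $\mu$ so that $w$ becomes $0$. By minimality the weight of $h$ is still $\mu$. Two cases remain.

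\emph{Case 2: $w$ is not in the span of the $\sigma v_j$.} Choose $g'$ with $\sigma g'=w$, so that $(v,g')$ is separated. If $f(y,x')=0$ and $\wt f\leq\gamma$, then $f(X,h(X))$ vanishes at $y$. By \eqref{subst} and \eqref{adm}, $f_\gamma(\sigma v,w)=0$.

\emph{Case 3: $w=0$.} By saturation there is $\varepsilon>0$ in $\Gamma$ smaller than every positive element of $\Delta$. Then $\mu-\varepsilon>1$. Let $g'$ have degree $\mu-\varepsilon$ and null symbol. As $\mu-\varepsilon\notin\Delta$, the tuple $(v,g')$ is separated, and a monomial has weight in $\Delta$ exactly when it does not contain $Y$. Let $f$ be a nonzero $Z$-polynomial with $f(y,x')=0$, and put $\gamma=\wt f$.

If $\gamma\notin\Delta$, then $(*)$ applies. Its exception would express $x'$ by a $Z$-polynomial of weight less than $\mu$, contrary to minimality.

If $\gamma\in\Delta$, then $f_\gamma$ does not contain $Y$. For each monomial $X^\alpha Y^m$ of $f$, the element $\wt X^\alpha+m\mu-\gamma$ of $\Delta$ is at most $m\varepsilon$, so it is at most $0$. Hence $f$ still has weight at most $\gamma$ when the weight of $Y$ is raised to $\mu$. Its component of weight $\gamma$ then becomes $f_\gamma$ plus a multiple of $Y$. Substitute $h$ for $Y$, and use \eqref{subst}, \eqref{adm} and $h_\mu(\sigma v)=0$. The result is $f_\gamma(\sigma v)=0$. This completes the finite-dimensional case.

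Now let $V$ be arbitrary. Since $\varphi$ is injective, $|V|\leq\kappa$. For a fixed nonconstant $f$, the condition that the top component of $f$ vanishes at $(\sigma u_1,\ldots,\sigma u_m)$ is first-order in the nonzero elements $u_1,\ldots,u_m$. To see this, distinguish the finitely many possibilities for the set of top monomials. If $\gamma$ is their weight and $L$ is the linear part of $f_\gamma$, then by \eqref{prod} the condition reads
\[
L(u)\in D_\gamma\quad\text{and}\quad f_\gamma\bigl(\ell(\sigma u_1),\ldots,\ell(\sigma u_m)\bigr)=0\ \text{ in }k.
\]
Impose on an unknown $g$ the conditions $g\neq v$ for $v\in V$. Impose also the condition just described for every tuple $u_j=v_j+q_jg$, with $(v_j,q_j)\in(V\times\Q)\setminus\{(0,0)\}$, and every nonzero $Z$-polynomial $f$ vanishing at $(\varphi(v_j)+q_jx)_j$. Finitely many of these formulas involve only a finite-dimensional subspace of $V$, so they are satisfiable by the first part. By $\kappa^+$-saturation some $g\in M$ satisfies them all.
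\end{proof}

\section{Lattice orders on fields of infinite transcendence degree}

Keep the notation of Section~5, and assume that $K$ has infinite transcendence degree. This degree then equals $\kappa$.

\begin{proposition}\label{onto}
Let $\varphi_0:V_0\to K$ be admissible with $V_0$ finite-dimensional, and let $S\subseteq M$ with $|S|\leq\kappa$. There are an elementary substructure $V\supseteq S\cup V_0$ of the vector lattice $M$ and an admissible extension $\varphi:V\to K$ of $\varphi_0$ such that $K=\varphi(V)\oplus Z$.
\end{proposition}

\begin{proof}
Partition a transcendence basis of $K$ into sets $T_0,T_1,\ldots$, where $T_0$ is finite, $\varphi_0(V_0)$ is algebraic over $\Q(T_0)$, and $|T_n|=\kappa$ for $n\geq1$. Let $K_n$ be the relative algebraic closure of $\Q(T_0\cup\cdots\cup T_n)$ in $K$.

Suppose $\varphi_n:V_n\to K_n$ is admissible. Choose an elementary substructure $G_n\supseteq S\cup V_n$ of $M$ with $|G_n|\leq\kappa$. Extend $\varphi_n$ to $G_n$ by mapping a basis of a complement of $V_n$ injectively into $T_{n+1}$. This extension is admissible by Proposition~\ref{back}. Next run through a well-ordering of $K_{n+1}$. Apply Proposition~\ref{forth} to each element that is not yet in the sum of $Z$ and the image, and take unions at limits. We obtain an admissible $\varphi_{n+1}$ on a space $V_{n+1}\supseteq G_n$ with $\varphi_{n+1}(V_{n+1})+Z=K_{n+1}$. The union $V=\bigcup V_n=\bigcup G_n$ is an elementary substructure of $M$, and $\varphi=\bigcup\varphi_n$ is as required.
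\end{proof}

\begin{lemma}\label{positive}
Let $\varphi:V\to K$ be admissible. Suppose $p,p',w\in V$, with $p,p'>0$, and $\varphi(p)\varphi(p')=\varphi(w)+c$ with $c\in Z$. Then $w+v>0$ for every $v\in M$ with $\delta(v)<\delta(p)+\delta(p')$.
\end{lemma}

\begin{proof}
Put $\gamma=\delta(p)+\delta(p')$. By (F2), $\sigma p\cdot\sigma p'=r\tau^\gamma$ with $r>0$. Applying \eqref{adm} to $X_1X_2-c$ shows that $w\neq0$. Now apply it to $X_1X_2-X_3-c$. If $\delta(w)\neq\gamma$, the top component is a single monomial with nonzero value, which is impossible. So $\delta(w)=\gamma$ and $\sigma w=r\tau^\gamma$. Hence $w+v\in D_\gamma$ and $\ell_\gamma(w+v)=r$, and (F4) applies.
\end{proof}

When $Z=\Q$, the summand $Z$ must be fitted into the lattice. We place it infinitesimally below a basic element.

\begin{lemma}\label{unit}
Let $a$ be a basic element of a vector lattice $V$. Order $V\oplus\Q$ by
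\begin{equation}\label{cone}
(v,q)\geq0\quad\Longleftrightarrow\quad v\geq0\ \text{ and }\ (v\notin a^\perp\text{ or }q\geq0).
\end{equation}
Then $V\oplus\Q$ is an elementary extension of $V$. In particular, it is a vector lattice.
\end{lemma}

\begin{proof}
Let $C=V(a)$, a totally ordered subspace, and choose a complement $Y$ of $C$ that contains $a^\perp$. Put $Y_+=\{y\in Y:y^-\in C\}$. For $x=y+c$ with $y\in Y$ and $c\in C$, we claim that
\begin{equation}\label{two}
x\geq0\quad\Longleftrightarrow\quad y\in Y_+\ \text{ and }\ (y\notin a^\perp\text{ or }c\geq0).
\end{equation}
If $y\in a^\perp$, then $|y|\wedge|c|=0$, so $x^-=y^-+c^-$; moreover $y^-\in C$ only when $y^-=0$. This gives \eqref{two}. Let $y\notin a^\perp$. Since $|x^--y^-|\leq|c|$, the right side says that $x^-\in C$, which holds if $x\geq0$. Conversely, suppose $x^-\in C$. As $x\notin a^\perp+C$, we have $x^+\notin a^\perp$. Hence $x^-\in a^\perp\cap C=\{0\}$, proving the claim.

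By \eqref{two}, the ordered group $V$ is definable on $Y\times C$ in the disjoint union of the structures $(Y,+,Y_+,a^\perp)$ and $(C,+,\leq)$. Replace $C$ by its elementary extension $C\oplus\Q$, ordered lexicographically with $C$ dominant. The same definition then gives an elementary extension of $V$, and its order is \eqref{cone}.
\end{proof}

\begin{theorem}\label{general}
Let $K$ be a field of characteristic zero and infinite transcendence degree, and let $G$ be a lex-simple vector lattice with $|G|\leq|K|$.

{\rm(1)} There is a compatible lattice order on $K$ such that $G$ embeds elementarily in $(K,+,\preceq)$.

{\rm(2)} If $G$ has a basic element, there is such an order with $0\prec1$.

{\rm(3)} If $i,t\in K$, where $i^2=-1$ and $t$ is transcendental, then one can also require $0\vee i=t$ in {\rm(1)}, and all of \eqref{ident} in {\rm(2)}.
\end{theorem}

\begin{proof}
By Theorem~\ref{frame}, there is a $\kappa^+$-saturated frame whose lattice $M$ is elementarily equivalent to $G$, with an element $a$ of degree $2$. For (2) we take $a$ basic. By saturation we may regard $G$ as an elementary substructure of $M$. Take $Z=\{0\}$ for (1) and $Z=\Q$ for (2). Apply Proposition~\ref{onto} with $S=G\cup\{a\}$ and, for the moment, $V_0=\{0\}$. Then $G$ is an elementary substructure of $V$.

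(1) Transport the order of $V$ to $K$ by the linear bijection $\varphi$. Lemma~\ref{positive}, with $v=0$, shows that products of positive elements are positive.

(2) Transport the order \eqref{cone} by $(v,q)\mapsto\varphi(v)+q$. Then $0\prec1$, and by Lemma~\ref{unit} only multiplication needs checking. The nonnegative elements with $v=0$ are the nonnegative rationals, and these preserve the cone. For $p,p'>0$ in $V$ and $q,q'\in\Q$, write $\varphi(p)\varphi(p')=\varphi(w)+c$. Then
\[
(\varphi(p)+q)(\varphi(p')+q')\in\varphi(w')+\Q,\qquad w'=w+q'p+qp'.
\]
All degrees exceed $1$, so $p$, $p'$ and $a$ have degree less than $\delta(p)+\delta(p')$. Lemma~\ref{positive} gives $w'-a>0$. Thus $w'>0$ and $w'\notin a^\perp$, and the product is positive.

(3) We change only the initial map $\varphi_0$. Choose $z\neq0$ in $M$ with null symbol, and let $\gamma=\delta(z)$. In the setting of (2), replace $z$ by $-z$ if necessary so that $z^+\in a^\perp$. By (F1), both $z^+$ and $z^-$ lie in $M_{\leq\gamma}$, and at least one has degree $\gamma$. Since $\ell_\gamma(z^+)=\ell_\gamma(z^-)$, condition (F2) shows that both have degree $\gamma$ and that this common value is nonzero. Their symbols differ by $\sigma z\neq0$, so $(z^+,z^-)$ is separated. On the span $V_0$ of this pair, define
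\[
\varphi_0(z^+)=t,\qquad\varphi_0(z^-)=t-i.
\]
Since $t$ is transcendental over $\Q(i)$, a rational polynomial vanishing at $(t,t-i)$ is divisible by $(X_1-X_2)^2+1$. Its top component is therefore divisible by $(X_1-X_2)^2$, and vanishes at the symbols because $(\sigma z)^2=0$. By Lemma~\ref{sep}, $\varphi_0$ is admissible.

In the resulting order $i=\varphi(z)$, so $0\vee i=\varphi(z^+)=t$. In the setting of (2), we have $0\prec1\preceq\varphi(a)$, so $0\preceq1\wedge t\preceq\varphi(a\wedge z^+)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
One direction is Theorem~\ref{general}(1). For the other, take the countable lex-simple group $G=A\times\Q$, with $A$ as in Proposition~\ref{trdeg}.
\end{proof}

\section{The lattice orders on the complex field}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{general} gives (1)$\Rightarrow$(2) together with the stated identities, and (2)$\Rightarrow$(3) is immediate. Since $\C$ has no total field order, Proposition~\ref{nec}(1) shows that each of its additive lattices is lex-simple. It is also divisible, so (3)$\Rightarrow$(1) follows from Lemma~\ref{lex}. If $0\prec1$, then $1$ is basic by Proposition~\ref{nec}(2), and the existence of a basic element is a first-order property.

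It remains to count. Fix one order with the desired properties. The complete theory of $(\C,+,\cdot,\preceq,i,t)$ is unstable, so it has $2^{\cc}$ non-isomorphic models of cardinality $\cc$. Each is an algebraically closed field of characteristic zero with a named square root of $-1$ and a named transcendental. By Steinitz's theorem it is isomorphic to $(\C,+,\cdot,\preceq',i,t)$ for some order $\preceq'$. This is a compatible lattice order satisfying (3) and the same identities. A structure of cardinality $\cc$ has only $\cc$ expansions by two constants, so $2^{\cc}$ isomorphism types remain when the constants are forgotten.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{chains}]
The group $G=\Q^n$ is lex-simple, and its unit vectors $a_1,\ldots,a_n$ are basic. It is the direct product of the nonzero totally ordered subgroups $\bigcap_{l\neq j}a_l^\perp$, $1\leq j\leq n$. This is a first-order statement about $a_1,\ldots,a_n$, so it holds in the elementary extension $(\C,+,\preceq)$ given by Theorem~\ref{main}. The case $n=1$ would be a total order on $\C$.
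\end{proof}

The same arguments classify the additive lattices of other familiar fields.

\begin{corollary}
Let $K$ have characteristic zero and infinite transcendence degree. If $K$ is not formally real, for instance $K=\Q_p$, then its additive lattices are, up to elementary equivalence, exactly the lex-simple vector lattices. For $K=\R$ they are exactly the lex-simple vector lattices and the nonzero totally ordered ones.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{nec}(1), since the only total field order on $\R$ is Archimedean. For a lex-simple group, apply Theorem~\ref{general} to a countable elementary substructure. Every nonzero totally ordered vector lattice is elementarily equivalent to $\R$ with its usual order.
\end{proof}

\section{Prescribing the additive lattice up to isomorphism}

The first construction below is independent of Sections 4--7. It uses positive layers of the form $cs^d+(\text{lower terms})$ with rational exponents $d$, as in~\cite{BZ}.

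\begin{proof}[Proof of Theorem~\ref{iso}(1)]
Let $L$ be the field of Puiseux series in $s^{-1}$ over $\C$, and let $\deg x$ be the largest exponent of $s$ in $x$. This field is algebraically closed of cardinality $\cc$, so $L\cong\C$. Put
\[
S=\{d\in\Q:d\geq1,\ 4^{\lfloor d\rfloor}d\in\mathbb Z\},\qquad h(d)=d-2^{1-d}.
\]
The set $S$ is closed under addition and can be listed as $d_0<d_1<\cdots$. The function $h$ is strictly increasing and unbounded. For $e\in S$ with $e>1$, let $e_*$ be its predecessor in $S$, so that $e-e_*\leq4^{1-e}$. If $d,d'\in S$ and $e=d+d'$, then $e-e_*\leq4^{-d}\leq2^{-d-1}$ and $e_*\geq d+\frac34$. Therefore
\begin{equation}\label{gap}
h(e_*)\geq e-2^{-d-1}-2^{1/4-d}\geq e-2^{1-d}=h(d)+d'.
\end{equation}
For $d\in S$ define
\[
U_d=\{x\in L:\deg x\leq h(d)\}+\sum_{r\in S,\ r<d}\R s^r,\qquad L_d=U_d\oplus\R s^d.
\]
By \eqref{gap} and its counterpart with $d,d'$ interchanged, $U_dL_{d'}$ and $L_dU_{d'}$ are contained in $L_{e_*}$. Hence, for $c,c'\in\R$,
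\begin{equation}\label{layer}
(cs^d+U_d)(c's^{d'}+U_{d'})\subseteq cc's^e+L_{e_*}.
\end{equation}

Choose a $\Q$-linear complement $N_d$ of $L_{d_*}$ in $U_d$, with $N_1=U_1$. It has dimension $\cc$. This is clear for $d=1$; for $d>1$, the space $i\R s^r\subseteq U_d$ meets $L_{d_*}$ trivially when $r$ is rational and $h(d_*)<r\leq h(d)$. Since the $L_d$ exhaust $L$,
\[
L=\bigoplus_{d\in S}(\R s^d\oplus N_d).
\]
As $n\geq2$, there is a $\Q$-linear bijection $\psi_m:\R^n\to\R s^{d_m}\oplus N_{d_m}$ that sends $(c,\ldots,c)$ to $cs^{d_m}$ and maps the vectors with coordinate sum zero onto $N_{d_m}$. Then
\[
\psi:\R[X]^n\to L,\qquad \sum_mv_mX^m\longmapsto\sum_m\psi_m(v_m)\quad(v_m\in\R^n)
\]
is an additive bijection. The top coefficient vector of a positive element of $\R[X]^n$ has positive coordinate sum. So the image of that element lies in $cs^d+U_d$ for some $c>0$ and $d\in S$. By \eqref{layer}, the product of two such images corresponds to an element whose top coefficient vector is $(cc',\ldots,cc')$, and such an element is positive. Thus $\psi$ transports the order of $\R[X]^n$ to a compatible lattice order on $L\cong\C$.

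If $\Q\times\R$ were an additive lattice of $\C$, then $\C$ would have a totally ordered $\Q$-subspace $T$ of codimension one. A nonzero $x\in T\cap iT$ would make both $x$ and $ix$ comparable with $0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}(2)]
Assume $\cc=\aleph_1$, and let $G$ be as in the statement. Choose a compatible lattice order on $\C$ whose additive lattice is elementarily equivalent to $G$. As in~\cite{He}, pass to a nonprincipal ultrapower over $\mathbb N$, whose underlying field is again isomorphic to $\C$. Its additive lattice is $\aleph_1$-saturated of cardinality $\aleph_1$, so it is isomorphic to $G$.

Now assume $\cc\geq\aleph_2$. For $j=1,2$, let $T_j$ be the union of an increasing chain of length $\omega_j$ of $\aleph_1$-saturated divisible totally ordered groups of cardinality $\cc$, each bounded in the next. Then $T_j$ is $\aleph_1$-saturated, of cardinality $\cc$ and cofinality $\omega_j$. So $T_1\times T_2$ is an $\aleph_1$-saturated lex-simple vector lattice of cardinality $\cc$. Suppose that it is the additive lattice of a compatible lattice order on $\C$, and write $\C=T_1\oplus T_2$.

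An order-preserving map $T_1\to T_2$ has image bounded above, since any $\aleph_1$ elements of $T_2$ have an upper bound. So does an order-preserving map $T_2\to T_1$. Otherwise some $\aleph_1$ elements of $T_2$ would have cofinal image, and an upper bound for them would be mapped to a greatest element of $T_1$.

Apply this to the off-diagonal components of multiplication by $i^+$ and by $i^-$. These maps are additive, so their images are also bounded below. We obtain a single $u\succ0$ with the following property. For $j=1,2$ and $0\preceq x\in T_j$, one of $\pm ix$ can be written as $y+b$, with $0\preceq y\in T_j$ and $|b|\preceq u$. From $(u+b)^2+(u-b)^2\succeq0$ we get $-b^2\preceq u^2$. Squaring $\pm ix=y+b$ therefore gives
\[
x^2+y^2=-2yb-b^2\preceq2yu+u^2.
\]
It follows that $(y-3u)(y+u)\preceq0$, so $y\leq^*3u$ in the order of Section~3. Then $x^2\leq^*7u^2$, so $(x-3u)(x+3u)\leq^*0$, and $x\leq^*3u$. This holds for every nonnegative $x$ in $T_1$ or $T_2$. Applied to the two components of $7u$, it gives $7u\leq^*6u$, which contradicts $u\succ0$.
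\end{proof}

\end{document}
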